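\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\normal}{\operatorname{Normal}}
\newcommand{\dirichlet}{\operatorname{Dirichlet}}

\title{Optimality of Group-R2 Priors and the Predictive Value of Grouping\\ in High-dimensional Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a known grouping of the predictors can improve prediction with shrinkage priors, and we show that one Group-R2 prior obtains this improvement. For Gaussian designs with block exchangeable correlation, the Group-R2 prior with hyperpriors on its concentrations predicts as well as every Gaussian scale mixture prior that respects the symmetry of the groups, on data generated by that competitor. The remainder in cumulative log predictive density is of order $\log\log(np)$ per effective coefficient, plus one logarithmic term. Up to the same remainder, the advantage of any such prior over the nongrouped R2D2 prior is at most $\sum_g m_g\log\{(m_g/p_g)/(m/p)\}$, where $m_g$ is the effective number of coefficients among the $p_g$ in group $g$ and $m=\sum_gm_g$. This bound is attained with leading constant one. We also bound the Bayes factor between any Gaussian scale mixture and the two R2 priors, for every design and every response. None of the upper bounds requires sparsity, an eigenvalue condition or a relation between $n$ and $p$.
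\end{abstract}

\section{Introduction}

The predictors of a regression often come in known groups, and many shrinkage priors have been designed to use them. Examples are Bayesian sparse group selection \citep{xu2015}, the group horseshoe \citep{xu2016} and the group inverse-gamma gamma (GIGG) prior \citep{boss2024}. Their users face two questions. How much is gained by telling the prior about the groups? And does it matter which grouped prior is used?

The R2D2 prior puts a beta distribution on the coefficient of determination and divides the implied variance with a Dirichlet vector \citep{zhang2022}. The Group-R2 prior of \citet{aguilar2025} divides it twice, among the groups and then inside them; \citet{yanchenko2024} give a related construction. In the simulations of \citet{aguilar2025}, grouping helps when one group carries the signal and does little when every group holds a single signal. The ranking of the grouped priors changes with the scenario. Their theory gives consistency and a contraction rate $\{k\log(epn)/n\}^{1/4}$ for $k$ nonzero coefficients, but it does not compare priors.

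In this work, we answer both questions for Gaussian scale mixtures, a class that contains all the priors above. We use the expected log predictive density (ELPD), accumulated over the sample. Let $m_g$ be the effective number of nonzero coefficients in group $g$, let $p_g$ be the size of the group, and let $m=\sum_gm_g$. The following statements hold up to a remainder of order $m\log\log(np)+\log(np)$.

First, under block exchangeable Gaussian designs, a single Group-R2 prior is as good as \emph{every} symmetric grouped scale mixture, even on data drawn from that competitor (Theorem~\ref{thm:opt}). Second, no such prior improves on a single nongrouped R2D2 prior by more than the expectation of
\begin{equation}\label{eq:Delta}
\Delta=\sum_{g=1}^G m_g\log\frac{m_g/p_g}{m/p},
\end{equation}
and this bound is attained (Theorems~\ref{thm:gain} and~\ref{thm:lower}). Grouping can therefore help only to the extent that the effective coefficients are spread unevenly over the groups. Third, for an arbitrary design and arbitrary data, the log Bayes factor of any scale mixture against the R2D2 prior is controlled by the unevenness of its shrinkage factors (Theorem~\ref{thm:point}).

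Earlier guarantees mostly compare a procedure with a fixed coefficient vector. This is so for the regret bounds of \citet{huggins2015} for hierarchical priors, and for the sparsity bounds of \citet{rigollet2011} and \citet{gerchinovitz2013}. Such bounds pay a logarithm of $p$ or $n$ for each nonzero coefficient. That is the size of the whole effect of grouping, so they cannot measure it. \citet{ignatiadis2020} obtain exact limiting risks for ridge regression with a fixed number of groups. To our knowledge, there is no earlier result showing that one grouped prior competes with all the others, or giving the largest possible gain from grouping.

Our proofs attach a random subset of the predictors to each vector of prior variances. That a ridge estimate is an average of subset regressions goes back to \citet{leamer1976}. The subsets we use follow the regularized determinantal process of \citet{derezinski2020}, which extends the proportional volume sampling of \citet{nikolov2019}; Lemma~\ref{lem:subset}(a) comes from that work. We recover the entropy of the subset in the manner of the bits-back argument \citep{hinton1993}. For a single determinantal law, a lower bound on this entropy is due to \citet{anari2021}. The new steps are to turn the subset into a comparison of marginal likelihoods with leading constant one, and to control its entropy when the variances and the design are random.

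\section{Methods}

We define the priors in Section~\ref{sec:priors} and the quantities that enter the bounds in Section~\ref{sec:meff}. Section~\ref{sec:any} treats arbitrary designs. Section~\ref{sec:opt} establishes optimality, Section~\ref{sec:gain} determines the gain from grouping, and Section~\ref{sec:mse} gives a counterpart for squared error. The proofs are collected in the Appendix.

\subsection{Scale mixtures and Group-R2 priors}\label{sec:priors}

Consider the centered regression $y\mid b,\sigma\sim\normal_n(Xb,\sigma^2I)$, where $X$ has nonzero columns $x_1,\dots,x_p$. A \emph{scale mixture} is a distribution $\Pi$ for a vector $v\in[0,\infty)^p$, with
\[
b_j\mid v,\sigma\sim\normal(0,\sigma^2v_j)\quad\text{independently}.
\]
The $v_j$ may be dependent and may equal zero. We write $\tau^2=\sum_jv_j$ and assume $\E\log(1+\tau^2)<\infty$. All models share one proper prior for $\sigma$, independent of $v$. A point mass is allowed.\footnote{The upper bounds extend to competitors in which $v$ depends on $\sigma$: condition on $\sigma$ and use convexity of the Kullback--Leibler divergence.}

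Let $\Sigma_v=I+\sum_jv_jx_jx_j'$. We denote by $f_v$ the density of $\normal_n(0,\sigma^2\Sigma_v)$ averaged over $\sigma$, and by $f_\Pi=\int f_v\,\Pi(dv)$ the marginal likelihood.

Let $\G$ be a partition of the predictors into $G$ groups of sizes $p_1,\dots,p_G$. We study the prior of \citet{aguilar2025} with hyperpriors on its concentrations:
\begin{equation}\label{eq:prior}
\begin{gathered}
v_{gl}=\tau^2\phi_g\varphi_{gl},\qquad R^2=\frac{\tau^2}{1+\tau^2}\sim\operatorname{Beta}(a_1,a_2),\\
\phi\mid a_G\sim\dirichlet(a_G,\dots,a_G),\qquad \varphi_g\mid c_g\sim\dirichlet(c_g,\dots,c_g),\\
\log(Ga_G),\ \log(p_1c_1),\dots,\log(p_Gc_G)\sim\operatorname{Cauchy}(0,1).
\end{gathered}
\end{equation}
Here $\tau^2$, $(a_G,\phi)$ and the pairs $(c_g,\varphi_g)$ are independent. The prior on $R^2$ is any fixed beta distribution, and nothing in \eqref{eq:prior} depends on $n$ or $X$. We write $f_\G$ for its marginal likelihood. With a single group, \eqref{eq:prior} is the R2D2 prior with a normal kernel, and we write $f_0$ instead. Throughout, $C$ denotes constants that depend only on $a_1$ and $a_2$.

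For a marginal likelihood $f$, we have $\log f(y)=\sum_i\log f(y_i\mid y_1,\dots,y_{i-1})$. If the data come from $\Pi$, then
\[
\KL(f_\Pi\,\|\,f)=\E\log\{f_\Pi(y)/f(y)\}
\]
is the ELPD lost on one new observation by using $f$, summed over the training sizes $0,\dots,n-1$. We call it the \emph{regret} of $f$. Since $f_\Pi$ is the best possible predictor for these data, no method improves on $f$ by more than its regret.

\subsection{Effective number of nonzero coefficients}\label{sec:meff}

For a vector of variances $v$, define
\[
\ell_j=v_j\,x_j'\Sigma_v^{-1}x_j\in[0,1),\qquad m_g=\sum_{j\in g}\ell_j,\qquad m=\sum_j\ell_j=n-\tr\Sigma_v^{-1}.
\]
The $\ell_j$ are ridge leverage scores, and $1-\ell_j$ is the usual shrinkage factor when the design is orthogonal. The sums $m$ and $m_g$ are the effective numbers of nonzero coefficients of \citet{piironen2017} and \citet{aguilar2025}.

For $u\in[0,\infty)^d$ with sum $|u|$, we measure unevenness by
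\[
D(u)=\sum_{i=1}^du_i\log\frac{u_i}{|u|/d}\ \ge0 .
\]
Here and below, terms with a zero prefactor are zero. Thus $D(u)=0$ exactly when $u$ is constant. For $u\in[0,1]^p$ with subvectors $u_g$, let
\[
D_\G(u)=\sum_{g}D(u_g)+D\bigl(\min\{|u_1|,1\},\dots,\min\{|u_G|,1\}\bigr).
\]
The first term measures unevenness inside the groups. The second is the cost of naming the groups that are active. With one group, $D_\G=D$. Direct calculation gives $D(\ell)=\Delta+\sum_gD(\ell_g)$.

The remainder in our bounds is
\[
r=m\log L+L,\qquad L=3+\log\{pK(1+\tau^2)\},\qquad K=\max_j\max\{\|x_j\|^2,\|x_j\|^{-2}\}.
\]
Standardized columns have $K=n$. Suppose that $\Pr\{K(1+\tau^2)>t\}\le(np)^At^{-1/A}$ for all $t>0$ and a fixed $A$, which permits Gaussian designs and polynomially tailed priors. Then $L$ has an exponential tail beyond a multiple of $\log(np)$. Since $m\le p$, it follows that
\[
\E r=O\{\E(m)\log\log(np)+\log(np)\}.
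\]

\subsection{Arbitrary designs}\label{sec:any}

Our first result makes no assumption on how the data were generated.

\begin{theorem}[Bayes factors]\label{thm:point}
For every design, every $v$ and every $y\ne0$,
\[
\log\frac{f_v(y)}{f_0(y)}\le D(\ell)+Cr,\qquad \log\frac{f_v(y)}{f_\G(y)}\le D_\G(\ell)+Cr .
\]
For a scale mixture with $f_\Pi(y)<\infty$, the same bounds hold with $f_\Pi$ in place of $f_v$ and with the right-hand sides averaged over the posterior of $v$ under $\Pi$.
\end{theorem}

Knowing all $p$ prior variances is therefore worth at most $D(\ell)+Cr$. The size of the variances and the correlations among the predictors affect the leading term only through $\ell$.

A sparse prior has an uneven $\ell$ in each draw, but it does not know where the large entries are. The next result accounts for this by averaging $\ell$ \emph{before} measuring its unevenness.

\begin{theorem}[Conditionally independent variances]\label{thm:indep}
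Suppose that $v_1,\dots,v_p$ are independent under $\Pi$ given a hyperparameter $\theta$, and let $\bar\ell=\E(\ell\mid\theta)$. For every design,
\[
\KL(f_\Pi\,\|\,f_0)\le\E D(\bar\ell)+C\,\E r,\qquad \KL(f_\Pi\,\|\,f_\G)\le\E D_\G(\bar\ell)+C\,\E r .
\]
\end{theorem}

For the GIGG prior and the group horseshoe, $\theta$ consists of the global and group scales. The $v_j$ need not be identically distributed, so the theorem also covers priors informed by overlapping groups or by annotations of individual predictors. If $\bar\ell$ is constant, the R2D2 prior matches $\Pi$ up to the remainder, whatever the shape of the local scale distributions.

\subsection{Optimality of the Group-R2 prior}\label{sec:opt}

We say that the design is \emph{Gaussian} if its rows are independent $\normal_p(0,\Sigma_X)$ vectors, independent of $(v,\sigma)$, and $\Sigma_X$ has unit diagonal. The matrix $\Sigma_X$ may be singular. Expectations now include the design.

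We call $(\Sigma_X,\Pi)$ \emph{exchangeable within groups} if both are unchanged by permuting predictors inside a group. We call the pair \emph{group symmetric} if, in addition, the groups have equal size and both are unchanged by permuting the groups. Group symmetry allows any within-group and between-group correlations $\rho_{\rm in}$ and $\rho_{\rm out}$, as in the simulations of \citet{boss2024} and \citet{aguilar2025}. The priors of the Introduction satisfy it when their hyperparameters are common to all groups.

\begin{theorem}[Optimality]\label{thm:opt}
If the design is Gaussian and $(\Sigma_X,\Pi)$ is group symmetric, then
\[
\E\,\KL(f_\Pi\,\|\,f_\G)\le C\,\E r .
\]
\end{theorem}

The competitor $\Pi$ may have point masses, heavy tails and arbitrary dependence among its variances. It may be tuned to $n$, $p$, $G$ and $\Sigma_X$. The prior \eqref{eq:prior} is the same for all competitors. Taking $G=1$ shows that the R2D2 prior is optimal in the same sense among all exchangeable scale mixtures, when the predictors are equicorrelated.

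To put the remainder on a scale, let $\sigma$ be known. Relative to knowing $b$, even the correct prior loses at least $\frac12\E\log\det\Sigma_v$ in cumulative ELPD. The Group-R2 prior thus attains $1+o(1)$ times the optimal loss whenever $\E\log\det\Sigma_v$ is of larger order than $\E r$. For example, take $k$ equal nonzero variances, a fixed $R^2$, $p$ polynomial in $n$, and $\Sigma_X$ with eigenvalues bounded away from zero. If $k\to\infty$ and $k\le n^{1-\delta}$ for some $\delta>0$, the optimal loss is at least of order $k\log n$, while the regret is $O(k\log\log n+\log n)$.

\subsection{The gain from grouping}\label{sec:gain}

Let $\zeta$ be a uniformly random permutation of the predictors, and let $\zeta\Pi$ be the prior $\Pi$ with its coordinates permuted by $\zeta$. We write $I$ for mutual information. When $y$ is drawn from $f_{\zeta\Pi}$, the quantity $I(\zeta;y\mid X)$ is what the response reveals about which predictors belong together.

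\begin{theorem}[Gain from grouping]\label{thm:gain}
Let the design be Gaussian.
\begin{enumerate}
\item[(a)] If $(\Sigma_X,\Pi)$ is exchangeable within groups, then, with $\Delta$ as in \eqref{eq:Delta},
\[
\E\,\KL(f_\Pi\,\|\,f_0)\le\E\Delta+C\,\E r .
\]
\item[(b)] If $(\Sigma_X,\Pi)$ is group symmetric and each group has at most one nonzero variance, then $\E\,\KL(f_\Pi\,\|\,f_0)\le C\,\E r$.
\item[(c)] If $(\Sigma_X,\Pi)$ is group symmetric and the predictors are equicorrelated, then, for data from $\Pi$,
\[
\Bigl|\E\log\frac{f_\G(y)}{f_0(y)}-I(\zeta;y\mid X)\Bigr|\le C\,\E r .
\]
\end{enumerate}
\end{theorem}

Part (a) bounds the gain by a quantity that can be simulated from the prior before any model is fitted. Part (c) identifies the actual ELPD difference between the two R2 priors, from above and from below. The next result shows that the leading term in (a) cannot be reduced, and that Theorems~\ref{thm:point} and~\ref{thm:indep} need a remainder of the stated order.

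\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\sigma=1$, fix the design, and let $f$ be any probability density on $\mathbb R^n$.
\begin{enumerate}
\item[(a)] Let $\Pi$ give variance $t$ to $k_g$ predictors of group $g$, chosen uniformly and independently across groups, and variance zero to the others. Put $k=\sum_gk_g\ge1$. Suppose that $t\|Xu\|^2\ge\log^4(ep/k)\,\|u\|^2$ for all $u$ with at most $2k$ nonzero entries. Then
\[
\E\,\KL(f_{\zeta\Pi}\,\|\,f)\ge\Delta^*-Ck,\qquad\text{where}\quad \Delta^*=\sum_gk_g\log\frac{k_g/p_g}{k/p}.
\]
Moreover, $k/2\le m\le k$ and $\Delta\le\Delta^*+2k$ almost surely under $\Pi$.
\item[(b)] Let $X'X=nI$, $n\ge3$ and $p\le\sqrt n$. There is a vector $v$ with $\tau^2\le1$ and $D(\ell)\le p$ such that $\KL(f_v\,\|\,f)\ge p(\log\log n-C)$.
\end{enumerate}
\end{theorem}

For $\Sigma_X=I$ and $n\ge Ck\log(ep/k)$, we have $\|Xu\|^2\ge n\|u\|^2/2$ for all $2k$-sparse $u$, with probability at least $1-2e^{-n/C}$ \citep{baraniuk2008}. Part (a) then applies once $nt\ge2\log^4(ep/k)$. The exceptional event contributes $O(1)$, because $\Delta$ and $\Delta^*$ are at most $k\log(ep/k)$. For this design, an exchangeable prior has the same expected regret against $\Pi$ as against each $\zeta\Pi$. Hence \emph{every} exchangeable prior, whether or not it is a scale mixture, has expected regret at least $\E\Delta-Ck$.

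\subsection{Squared error}\label{sec:mse}

The same construction gives a bound in squared error with no iterated logarithm. It concerns the model average of \citet{leung2006} rather than the R2D2 posterior. Let $\sigma$ be known, let $Q_J$ project onto the columns in $J$, and put
\[
\hat R_J=\|y-Q_Jy\|^2+\sigma^2(2\tr Q_J-n),\qquad \pi(J)\propto\bigl\{|J|/(e^2p)\bigr\}^{|J|}.
\]
Let $\hat\mu$ be the average of the fits $Q_Jy$ with weights $\hat\pi(J)\propto\pi(J)\exp\{-\hat R_J/(4\sigma^2)\}$.

\begin{proposition}[Squared error]\label{prop:mse}
If $y\sim\normal_n(\mu,\sigma^2I)$, then for every design, every $\mu\in\mathbb R^n$ and every $v$,
\[
\E\|\hat\mu-\mu\|^2\le\mu'\Sigma_v^{-1}\mu+\sigma^2\{4D(\ell)+C(m+1)\}.
\]
\end{proposition}

If $\mu=Xb$ and $b$ has prior variances $\sigma^2v$, the first term has mean $\sigma^2m$. This is also the risk of the posterior mean that knows $v$. For $m\ge1$, knowing the variances therefore reduces the risk by a factor of at most $C+4D(\ell)/m$.

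\section{Examples}

We apply the results to two scenarios of \citet{aguilar2025}, with groups of equal size $p_1$ and a fixed, known $\sigma$. Their design and the priors they compare are exchangeable within groups. Randomizing the position of a signal inside its group therefore leaves all expected scores unchanged.

\paragraph{Distributed signal.} One group has independent normal coefficients of variance $\sigma^2t$, and the others are zero. Then $\Delta=m\log G$, which bounds the gain by Theorem~\ref{thm:gain}(a). Take $\Sigma_X=I$, $n\ge Cp_1\log(eG)$ and $nt\ge2\log^4(eG)$. Theorem~\ref{thm:lower}(a) shows that the R2D2 prior does lose $p_1\log G-O(p_1)$. Since $D_\G(\ell)\le p_1+\log G$, Theorem~\ref{thm:point} shows that the Group-R2 prior loses only $O(\E r)$. The gain from grouping is $p_1\log G+O(\E r)$.

\paragraph{Concentrated signal.} Each group has one normal coefficient. \citet{aguilar2025} found little benefit from grouping here and suggested that other hyperparameters might do better. By Theorem~\ref{thm:gain}(b), no prior that is exchangeable within groups improves on the R2D2 prior in \eqref{eq:prior} by more than $C\,\E r$. Locating the signals costs up to $G\log p_1$, and for large groups no choice of hyperparameters saves a fixed fraction of this cost.

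\section{Discussion}

We have shown that, up to $\log\log(np)$ per effective coefficient, the choice among symmetric grouped scale mixtures can be settled by using the Group-R2 prior with learned concentrations. At the same accuracy, the largest possible benefit of grouping is $\E\Delta$. Both conclusions hold for any number and size of groups and any block exchangeable correlation.

The results have limits. They concern ELPD accumulated over training sizes, not ELPD at one given size. The constants are not optimized, and with ten predictors per group the remainder need not be smaller than the leading term. The hyperpriors in \eqref{eq:prior} are used in the proofs, and we make no optimality claim for fixed concentrations. Theorems~\ref{thm:opt} and~\ref{thm:gain} use Gaussian rows, though only through Lemma~\ref{lem:design}. Extending that lemma would extend both theorems to other designs.

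\appendix
\section{Proofs}

We write $H$ for Shannon entropy and set $\epsilon=1/(2+\log p)\le1/2$. For a random variable $Z\ge0$, let $\Ent(Z)=\E(Z\log Z)-\E Z\log\E Z$. We use three standard facts \citep[Chapter~4]{boucheron2013}.
\begin{itemize}
\item[(E1)] $\Ent(Z)\le\E\{Z\log(Z/c)-Z+c\}$ for every constant $c>0$.
\item[(E2)] $\Ent(c+Z)\le\Ent(Z)$ for every constant $c\ge0$, since $\Ent$ is convex and homogeneous.
\item[(E3)] If $Z$ is a function of independent variables, then $\Ent(Z)\le\sum_i\E\Ent_i(Z)$, where $\Ent_i$ acts on the $i$th variable with the others fixed.
\end{itemize}

For $J\subseteq\{1,\dots,p\}$, let $k_g=|J\cap g|$ and let $s$ be the number of groups that meet $J$. Define
\[
\pen(J)=s\log\frac Gs+\sum_gk_g\log\frac{p_g}{k_g}.
\]
With one group this is $\pen_0(J)=|J|\log(p/|J|)$. Statements about $(f_\G,\pen,D_\G)$ include those about $(f_0,\pen_0,D)$ as the case $G=1$.

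\subsection*{A random subset attached to the variances}

Given $v$, put $\rho_j=\epsilon\ell_j$ and $w_j=(\epsilon\,x_j'\Sigma_v^{-1}x_j)^{-1}$, so that $\rho_jw_j=v_j$. Let $w_J$ be the vector that equals $w$ on $J$ and zero elsewhere. Define
\[
P_v(J)=\frac{\det\Sigma_{w_J}}{\det\Sigma_v}\prod_{j\in J}\rho_j\prod_{j\notin J}(1-\rho_j).
\]

\begin{lemma}\label{lem:subset}
$P_v$ is a probability distribution. For $J\sim P_v$, the following hold.
\begin{enumerate}
\item[(a)] $\E\Sigma_{w_J}^{-1}=\Sigma_v^{-1}$, and $q_j:=\Pr(j\in J)=\ell_j(1+\epsilon-\epsilon\ell_j)\in[\ell_j,(1+\epsilon)\ell_j]$.
\item[(b)] $P_v(J)\le\prod_{j\in J}(1+\epsilon)\ell_j$. Consequently,
\begin{equation}\label{eq:H}
H(P_v)\ge\max\Bigl\{\sum_j\ell_j\log\frac1{\ell_j},\ \sum_jq_j\log\frac1{q_j}\Bigr\}-m .
\end{equation}
\item[(c)] $\log f_v(y)\le\E\log f_{w_J}(y)+m\log L$ for every $y\ne0$.
\end{enumerate}
\end{lemma}

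\begin{proof}
Let $\beta_j$ be independent Bernoulli variables with means $\rho_j$. For any matrix $B$, the determinant of $B+\sum_j\beta_jw_jx_jx_j'$ is affine in each $\beta_j$. Its mean is therefore $\det(B+\sum_jv_jx_jx_j')$. Taking $B=I$ shows that $P_v$ sums to one. Taking $B=I+zz'$ and using $\det(\Sigma+zz')=(1+z'\Sigma^{-1}z)\det\Sigma$ gives $\E\,z'\Sigma_{w_J}^{-1}z=z'\Sigma_v^{-1}z$ for all $z$. Fixing $\beta_j=1$ gives
\[
q_j=\rho_j\{1+(w_j-v_j)x_j'\Sigma_v^{-1}x_j\}=\rho_j+\ell_j-\rho_j\ell_j .
\]
This proves (a).

Since $\Sigma_{w_J}\preceq\Sigma_v+\sum_{j\in J}w_jx_jx_j'$, Sylvester's identity and Hadamard's inequality give
\begin{equation}\label{eq:had}
\frac{\det\Sigma_{w_J}}{\det\Sigma_v}\le\prod_{j\in J}(1+w_jx_j'\Sigma_v^{-1}x_j)=(1+1/\epsilon)^{|J|}.
\end{equation}
The bound on $P_v(J)$ follows. It implies $H(P_v)\ge\sum_jq_j\log(1/\ell_j)-\epsilon(1+\epsilon)m$, and \eqref{eq:H} follows from $q_j\ge\ell_j$.

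For (c), write $f_v(y)=(\det\Sigma_v)^{-1/2}\Psi(y'\Sigma_v^{-1}y)$, where $\Psi(t)$ is the prior mean of $(2\pi\sigma^2)^{-n/2}e^{-t/(2\sigma^2)}$. On $(0,\infty)$, this function is finite, decreasing and log-convex. Apply Jensen's inequality with (a) to the factor $\Psi$, and \eqref{eq:had} to the determinant. The resulting error is $\frac12\E|J|\log(1+1/\epsilon)\le m\log L$.
\end{proof}

\subsection*{Prior mass near a subset}

\begin{lemma}\label{lem:dir}
Let $\log\alpha$ be standard Cauchy and let $U\mid\alpha\sim\dirichlet(\alpha/d,\dots,\alpha/d)$ have dimension $d$. Let $u$ be a probability vector on a set $J$ of $k\ge1$ coordinates, with all $u_j\ge\eta>0$. If $M\ge\max\{3,\log(d/\eta)\}$, then
\[
\Pr\Bigl(u_j/3\le U_j\le2u_j\text{ for }j\in J,\ \ \sum_{j\notin J}U_j\le\eta\Bigr)\ge(k/d)^kM^{-Ck}.
\]
\end{lemma}

\begin{proof}
On the interval $k/(2M)\le\alpha\le k/M$ we have $|\log\alpha|\le M$, so this interval has probability at least $M^{-C}$. Fix such an $\alpha$ and put $c=\alpha/d\le1$. Write $U_j=\gamma_j/\sum_i\gamma_i$ with independent $\operatorname{Gamma}(c,1)$ variables. For $j\in J$,
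\[
\Pr(u_j\le\gamma_j\le2u_j)=\frac c{\Gamma(1+c)}\int_{u_j}^{2u_j}t^{c-1}e^{-t}\,dt\ge c\,\eta^ce^{-2}\log2 .
\]
The sum of the other $\gamma_j$ is gamma with shape $\beta=(d-k)c\le\alpha\le d$, or zero if $k=d$. It is at most $\eta$ with probability at least $e^{-1}\eta^\beta/\Gamma(1+\beta)\ge e^{-1}\eta^\beta d^{-\alpha}$. All these events hold together with probability at least
\[
(c\,e^{-2}\log2)^ke^{-1}(\eta/d)^\alpha\ge\Bigl(\frac{k\,e^{-2}\log2}{2Md}\Bigr)^ke^{-1-k}.
\]
On their intersection $1\le\sum_i\gamma_i\le3$, which gives the stated event.
\end{proof}

Let $v'$ have the prior \eqref{eq:prior}, and define
\[
F_J(y)=\E\bigl[f_{v'}(y)\,\mathbf 1\bigl\{\{j:v_j'>1/K\}=J\bigr\}\bigr].
\]
These functions do not depend on $v$, and $\sum_JF_J=f_\G$.

\begin{lemma}\label{lem:master}
For every $v$ and every $y\ne0$, with $J\sim P_v$,
\[
\log f_v(y)\le\E\{\log F_J(y)+\pen(J)\}+Cr .
\]
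\end{lemma}

\begin{proof}
Fix $J$ and consider the event
\[
A_J=\Bigl\{w_j\le v_j'\le72w_j\text{ for }j\in J,\ \ \sum_{j\notin J}v_j'\le1/K\Bigr\}.
\]
Since $I\preceq\Sigma_v\preceq(1+K\tau^2)I$, we have $2/K\le w_j\le LK^2(1+\tau^2)$. Hence $\{j:v_j'>1/K\}=J$ on $A_J$. On this event we also have $\Sigma_{v'}\succeq\Sigma_{w_J}$ and
\[
\det\Sigma_{v'}\le72^{|J|}\det\Sigma_{w_J}\exp\Bigl(\sum_{j\notin J}v_j'\|x_j\|^2\Bigr)\le72^{|J|}e\det\Sigma_{w_J}.
\]
As $\Psi$ is decreasing, $F_J(y)\ge\Pr(A_J)\,72^{-|J|/2}e^{-1/2}f_{w_J}(y)$. We claim that
\begin{equation}\label{eq:mass}
\log\Pr(A_J)\ge-\pen(J)-C(|J|\log L+L).
\end{equation}
Together with Lemma~\ref{lem:subset}(c) and $\E|J|\le2m$, this proves the lemma.

Let $T=\sum_jv_j'$. Its density is proportional to $t^{a_1-1}(1+t)^{-a_1-a_2}$. If $J$ is empty, \eqref{eq:mass} follows from $\Pr(T\le1/K)\ge e^{-CL}$. Otherwise, put
\[
W=\sum_{j\in J}w_j,\qquad W_g=\sum_{j\in J\cap g}w_j,\qquad\eta=\frac1{36KW}.
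\]
Then $e^{-L}\le W\le e^{3L}$, $\log(p/\eta)\le5L$, and $w_j/W\ge\eta$ for $j\in J$. Apply Lemma~\ref{lem:dir} with $M=5L$ to $\phi$, with targets $W_g/W$ on the groups that meet $J$. Apply it also to $\varphi_g$ in each of these groups, with targets $w_j/W_g$. Finally, require $9W\le T\le18W$, which has probability at least $e^{-CL}$.

These events are independent. Since $s\le|J|$, the product of their probabilities satisfies the bound in \eqref{eq:mass}. On their intersection, $w_j\le v_j'\le72w_j$ for $j\in J$, and the other variances sum to at most $18W\cdot2\eta=1/K$. Thus $A_J$ holds.
\end{proof}

\subsection*{The expected penalty}

Let $N\ge0$ be random with $\E N\le(1+\epsilon)u$, where $0<u\le d\le p$. We have $N\log(d/N)\le N\log(d/u)+u$ and $\epsilon\log d\le1$. Therefore
\begin{equation}\label{eq:count}
\E\{N\log(d/N)\}\le u\log(d/u)+2u+\mathbf 1\{u<1\}.
\end{equation}

\begin{lemma}\label{lem:pen}
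If $u\in[0,1]^p$ and a random set $J$ satisfies $\Pr(j\in J)\le(1+\epsilon)u_j$ for all $j$, then
\[
\E\pen(J)\le\sum_ju_j\log\frac1{u_j}+D_\G(u)+4|u|+1 .
\]
\end{lemma}

\begin{proof}
We may assume $u\neq0$. Put $\bar s=\sum_g\min\{|u_g|,1\}\le|u|$, so that $\E s\le(1+\epsilon)\bar s$. Apply \eqref{eq:count} to $s$, and to $k_g$ for each group with $|u_g|\ge1$. For the other groups, $\E\{k_g\log(p_g/k_g)\}\le\E(k_g)\log p_g\le|u_g|\log p_g+|u_g|$. This gives
\[
\E\pen(J)\le\bar s\log\frac G{\bar s}+\sum_g|u_g|\log\frac{p_g}{\max\{|u_g|,1\}}+4|u|+1 .
\]
By the definition of $D_\G$, the first two terms add up to $\sum_ju_j\log(1/u_j)+D_\G(u)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:point}}

Jensen's inequality and $\sum_JF_J=f_\G$ give $\E\log F_J(y)\le\log f_\G(y)-H(P_v)$ for $J\sim P_v$. By Lemma~\ref{lem:master},
\[
\log\{f_v(y)/f_\G(y)\}\le\E\pen(J)-H(P_v)+Cr .
\]
Now use Lemma~\ref{lem:pen} with $u=\ell$, and \eqref{eq:H}. For the last statement, $f_\Pi(y)/f_v(y)$ has posterior mean one, so its logarithm has nonpositive posterior mean. \qed

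\subsection*{Averaging over the prior}

\begin{lemma}\label{lem:avg}
Fix the design, and let $v\sim\Pi$ and $J\mid v\sim P_v$. Then
\[
\KL(f_\Pi\,\|\,f_\G)\le\E\pen(J)-H(J)+C\,\E r .
\]
\end{lemma}

\begin{proof}
Draw $y\sim f_v$ independently of $J$ given $v$. For almost every $y$, the numbers $F_J(y)/f_\G(y)$ form a probability distribution on subsets. Hence $\E\log\{F_J(y)/f_\G(y)\}\le-H(J\mid y)$. Lemma~\ref{lem:master} gives
\[
I(v;y)+\KL(f_\Pi\,\|\,f_\G)=\E\,\KL(f_v\,\|\,f_\G)\le\E\pen(J)-H(J\mid y)+C\,\E r .
\]
In particular $I(v;y)$ is finite. By data processing, $H(J\mid y)=H(J)-I(J;y)\ge H(J)-I(v;y)$. The two terms $I(v;y)$ cancel.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:indep}}

By convexity of $\KL$ we may condition on $\theta$ and assume that the $v_j$ are independent. Write $\bar m=\E m$. By Lemma~\ref{lem:avg}, and Lemma~\ref{lem:pen} with $u=\bar\ell$, it suffices to prove
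\begin{equation}\label{eq:Hindep}
H(J)\ge\sum_j\bar\ell_j\log(1/\bar\ell_j)-4\bar m .
\end{equation}
Let $\tilde q_j=\E(q_j\mid v_j)$ and $\bar q_j=\E q_j$. Independence gives
\[
I(J;v)\ge\sum_jI(\mathbf 1\{j\in J\};v_j)=\sum_j\{\Ent(\tilde q_j)+\Ent(1-\tilde q_j)\}\ge\sum_j\Ent(\tilde q_j).
\]
Since $H(J)=H(J\mid v)+I(J;v)$, the second bound in \eqref{eq:H} yields
\begin{equation}\label{eq:Hq}
H(J)\ge\sum_j\bar q_j\log(1/\bar q_j)-\sum_j\E\Ent(q_j\mid v_j)-\bar m .
\end{equation}

Let a superscript $(i)$ mean that $v_i$ is set to zero. For $j\ne i$ we have $\ell_j^{(i)}\ge\ell_j$. The map $\ell_j\mapsto q_j$ is increasing and $(1+\epsilon)$-Lipschitz. We apply (E3) given $v_j$, and then (E1) with $c=q_j^{(i)}\ge q_j$, to obtain
\[
\E\Ent(q_j\mid v_j)\le\sum_{i\ne j}\E(q_j^{(i)}-q_j)\le(1+\epsilon)\sum_{i\ne j}\E(\ell_j^{(i)}-\ell_j).
\]
Because $m=n-\tr\Sigma_v^{-1}$ increases with $v_i$,
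\[
\sum_{j\ne i}(\ell_j^{(i)}-\ell_j)=m^{(i)}-m+\ell_i\le\ell_i .
\]
The middle sum in \eqref{eq:Hq} is therefore at most $(1+\epsilon)\bar m$. Finally, $\bar\ell_j\le\bar q_j\le(1+\epsilon)\bar\ell_j$ gives $\bar q_j\log(1/\bar q_j)\ge\bar\ell_j\log(1/\bar\ell_j)-\bar\ell_j$. This proves \eqref{eq:Hindep}. \qed

\subsection*{What a Gaussian design reveals about the subset}

\begin{lemma}\label{lem:design}
If the design is Gaussian, $v\sim\Pi$ and $J\mid v,X\sim P_v$, then $I(J;X)\le C(\E m+1)$.
\end{lemma}

\begin{proof}
Since $v$ and $X$ are independent, $I(J;X)\le I(J;X\mid v)$. We may thus fix $v$. Let bars denote expectations over $X$. The entropy of a Bernoulli variable with mean $q$ is at most $q\log(e/q)$, so
\[
H(J)\le(1+\epsilon)\sum_j\bar\ell_j\log(e/\bar\ell_j)\le\sum_j\bar\ell_j\log(1/\bar\ell_j)+3\bar m+1 .
\]
Here we used $\epsilon\sum_j\bar\ell_j\log(1/\bar\ell_j)\le\epsilon\bar m\log(p/\bar m)\le\bar m+1$. Subtracting the expectation of \eqref{eq:H} gives $I(J;X)\le\sum_j\Ent(\ell_j)+4\bar m+1$. It remains to show that
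\begin{equation}\label{eq:entsum}
\sum_j\Ent(\ell_j)\le C\bar m .
\end{equation}

\paragraph{One row at a time.} Let $z_i\in\mathbb R^p$ have entries $\sqrt{v_j}X_{ij}$. Put $B=(I+\sum_iz_iz_i')^{-1}$, and let $B_i$ be the same matrix without row $i$. Then $\ell_j=1-B_{jj}$. The numbers $h_i=z_i'Bz_i$ sum to $\tr(I-B)=m$.

Fix $i$ and condition on the other rows. Write $\xi=B_iz_i$, $T=z_i'B_iz_i$ and $h=h_i$. The Sherman--Morrison formula gives
\[
\ell_j=1-(B_i)_{jj}+\delta_j,\qquad\delta_j=\frac{\xi_j^2}{1+T},\qquad h=\frac T{1+T}.
\]
Since $B_i\preceq I$, we have $\delta:=\sum_j\delta_j\le h$. By (E2) and (E3), \eqref{eq:entsum} follows once we show, under this conditioning, that
\begin{equation}\label{eq:row}
\sum_j\Ent(\delta_j)\le C\,\E h .
\end{equation}

\paragraph{Moments of $h$.} The variable $T$ is a nonnegative quadratic form in a centered Gaussian vector, so $\E T^2\le3(\E T)^2$. Hence $\E h^2\le3\min\{1,\E T\}^2$. By Cauchy--Schwarz,
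\[
\E h\ge\frac{(\E T)^2}{\E\{T(1+T)\}}\ge\frac{\min\{1,\E T\}}4 .
\]
Thus $\E h^2\le48(\E h)^2$.

\paragraph{Proof of \eqref{eq:row}.} Discard the coordinates with $\E\xi_j^2=0$. If none remain, there is nothing to prove. Let $\omega_j=\E\xi_j^2/\E\|\xi\|^2$, let $Z_j=\xi_j/(\E\xi_j^2)^{1/2}$, and put $S=\sum_j\omega_jZ_j^2$. Each $Z_j$ is standard normal, and $\delta_j=\delta\,\omega_jZ_j^2/S$. Applying (E1) with $c=\omega_j\E h$ gives
\[
\sum_j\Ent(\delta_j)\le\E h+\E\Bigl(\delta\log\frac\delta{\E h}\Bigr)+\E\Bigl(\delta\sum_j\frac{\omega_jZ_j^2}S\log\frac{Z_j^2}S\Bigr).
\]
The second term is at most $\E h^2/\E h\le48\,\E h$. By Jensen's inequality, the inner sum in the third term is at most
\[
\log\Bigl(\sum_j\omega_jZ_j^4\Bigr)-2\log S\le\sum_j\omega_j\bigl(Z_j^4+2|\log Z_j^2|\bigr)=:Y .
\]
By Minkowski's inequality, $\E Y^2$ is bounded by a numerical constant, whatever the correlations of the $Z_j$. The third term is therefore at most $(\E h^2\,\E Y^2)^{1/2}\le C\,\E h$.
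\end{proof}

Averaging Lemma~\ref{lem:avg} over the design and using $H(J\mid X)=H(J)-I(J;X)$, we obtain, for every Gaussian design and every partition,
\begin{equation}\label{eq:gauss}
\E\,\KL(f_\Pi\,\|\,f_\G)\le\E\pen(J)-H(J)+C\,\E r .
\end{equation}
Here the law of $J$ is averaged over both $v$ and $X$.

\subsection*{Proof of Theorem~\ref{thm:opt}}

Permuting the columns of $X$ together with the entries of $v$ permutes $P_v$ in the same way. Under group symmetry, the law of $J$ is therefore invariant under all permutations that preserve the partition. Given its orbit under these permutations, $J$ is uniform on the orbit. The orbit has at least
\[
\binom Gs\prod_g\binom{p_g}{k_g}\ge e^{\pen(J)}
\]
elements. Hence $H(J)\ge\E\pen(J)$, and \eqref{eq:gauss} gives the result. \qed

\subsection*{Proof of Theorem~\ref{thm:gain}}

\paragraph{Part (a).} Let $\mathbf m=(m_1,\dots,m_G)$. Summing the bound in Lemma~\ref{lem:subset}(b) over the sets with given counts $(k_g)$ shows that these counts have probability at most
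\[
\prod_g\frac{\{(1+\epsilon)m_g\}^{k_g}}{k_g!}
\]
given $(v,X)$, and hence also given $\mathbf m$. Permutations inside the groups leave $\mathbf m$ unchanged. Given $\mathbf m$, all sets with the same counts are therefore equally likely. Since $k_g!\binom{p_g}{k_g}\ge(p_g/e)^{k_g}$, each has conditional probability at most $\prod_g(5m_g/p_g)^{k_g}$. Using $m_g\le\E(k_g\mid v,X)\le3m_g/2$ and $m_g\le p_g$, we get
\[
H(J)\ge H(J\mid\mathbf m)\ge\E\sum_gm_g\log(p_g/m_g)-3\,\E m .
\]
By \eqref{eq:count}, $\E\pen_0(J)\le\E\{m\log(p/m)+2m+1\}$. Now apply \eqref{eq:gauss} to $f_0$ and note that $\Delta=m\log(p/m)-\sum_gm_g\log(p_g/m_g)$.

\paragraph{Part (b).} The set $J$ lies in the support of $v$, so every $k_g\le1$ and $s=|J|$. As $p=Gp_1$, this gives $\pen_0(J)=\pen(J)$. The proof of Theorem~\ref{thm:opt} shows that $H(J)\ge\E\pen(J)$, and we apply \eqref{eq:gauss} to $f_0$.

\paragraph{Part (c).} Let $\bar\Pi$ be the average of $\zeta\Pi$ over $\zeta$. The design and the R2D2 prior are exchangeable, so
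\[
\E\,\KL(f_\Pi\,\|\,f_0)=\E\,\KL(f_{\zeta\Pi}\,\|\,f_0)=I(\zeta;y\mid X)+\E\,\KL(f_{\bar\Pi}\,\|\,f_0).
\]
It follows that
\[
\E\log\frac{f_\G(y)}{f_0(y)}-I(\zeta;y\mid X)=\E\,\KL(f_{\bar\Pi}\,\|\,f_0)-\E\,\KL(f_\Pi\,\|\,f_\G).
\]
The value of $\E r$ is the same under $\Pi$ and $\bar\Pi$. Both terms on the right lie in $[0,C\,\E r]$, by Theorem~\ref{thm:opt} applied with one group and with $\G$. \qed

\subsection*{Proof of Theorem~\ref{thm:lower}}

\paragraph{Part (a).} Put $\Lambda=\log(ep/k)\ge1$. Draw $\zeta$, then $v\sim\zeta\Pi$ with support $S$, and then $b$ and $y=Xb+\varepsilon$. For every density $f$,
\[
\E\,\KL(f_{\zeta\Pi}\,\|\,f)\ge I(\zeta;y)\ge I(\zeta;S)-H(S\mid y).
\]
The first term on the right is
\[
I(\zeta;S)=\log\binom pk-\sum_g\log\binom{p_g}{k_g}\ge\Delta^*-k .
\]
We show that $H(S\mid y)\le Ck$. Let $\hat b$ minimize $\|y-Xu\|$ over $k$-sparse vectors $u$, and let $\hat S$ be its support. Comparing $\hat b$ with $b$ gives $\|X(\hat b-b)\|\le2\max_{|J|=k}\|Q_{S\cup J}\varepsilon\|$. Since $\E\exp(\chi^2_{2k}/4)=2^k$, Jensen's inequality yields
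\[
\E\|X(\hat b-b)\|^2\le16\log\Bigl\{2^k\binom pk\Bigr\}\le28k\Lambda .
\]
The design condition then gives $\E\|\hat b-b\|^2\le28kt/\Lambda^3$. The number $N=|S\setminus\hat S|$ satisfies
\[
N\le\#\{j\in S:b_j^2\le t/\Lambda^2\}+\Lambda^2\|\hat b-b\|^2/t,
\]
so $\E N\le29k/\Lambda$. Given $y$, we can describe $S$ by first giving $S\cap\hat S$, which determines $N$, and then the remaining $N$ indices. Hence
\[
H(S\mid y)\le k\log2+\E\log\binom pN\le k\log2+\Lambda\,\E N+k\le Ck .
\]

For the last claim, let $v\sim\Pi$ and $j\in S$. Then $1-\ell_j=\{(I+tX_S'X_S)^{-1}\}_{jj}\le(1+\Lambda^4)^{-1}\le1/(2\Lambda)$. Thus $k_g\{1-1/(2\Lambda)\}\le m_g\le k_g$ and $k/2\le m\le k$. The log-sum inequality gives $\sum_gk_g\log(p_g/k_g)\le k\Lambda$. Therefore
\[
\sum_gm_g\log\frac{p_g}{m_g}\ge\sum_gk_g\log\frac{p_g}{k_g}-k,\qquad m\log\frac pm\le k\log\frac pk+k,
\]
and $\Delta\le\Delta^*+2k$.

\paragraph{Part (b).} Let $U_j=\log(1+nv_j)$ be independent and uniform on $[0,\frac12\log n]$. Then $\tau^2\le p/\sqrt n\le1$ and $D(\ell)\le m\log(p/m)\le p$. We have $\log\{(x_j'y)^2/n\}=U_j+\log Z_j^2$, with independent standard normal $Z_j$. Adding an independent variable does not decrease differential entropy, and $\log Z_j^2$ has finite differential entropy. Hence
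\[
\E\,\KL(f_v\,\|\,f)\ge I(v;y)\ge\sum_jI(U_j;U_j+\log Z_j^2)\ge p(\log\log n-C).
\]
Some $v$ in the support satisfies the same bound. \qed

\subsection*{Proof of Proposition~\ref{prop:mse}}

\citet{leung2006} show, by Stein's identity, that $\E\|\hat\mu-\mu\|^2=\E\sum_J\hat\pi(J)\hat R_J$ for these weights. The distribution $\hat\pi$ minimizes $\sum_JP(J)\hat R_J+4\sigma^2\KL(P\,\|\,\pi)$ over $P$. Comparing with $P=P_v$, and using that $\hat R_J$ is unbiased for the risk of $Q_Jy$, gives
\[
\E\|\hat\mu-\mu\|^2\le\sum_JP_v(J)\{\mu'(I-Q_J)\mu+\sigma^2|J|\}+4\sigma^2\KL(P_v\,\|\,\pi).
\]
Since $I-Q_J\preceq\Sigma_{w_J}^{-1}$, Lemma~\ref{lem:subset}(a) bounds the sum by $\mu'\Sigma_v^{-1}\mu+2\sigma^2m$. The normalizing constant of $\pi$ is at most $\sum_{k\ge0}e^{-k}<2$. Hence
\[
\KL(P_v\,\|\,\pi)\le\E\{\pen_0(J)+2|J|\}+\log2-H(P_v)\le D(\ell)+C(m+1),
\]
by Lemma~\ref{lem:pen} and \eqref{eq:H}. \qed

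\end{document}
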